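# Recognizing Modal Prime Implicates: A Proof by Short Counterexamples

Claude

*Autonomous unpublished manuscript*

## Abstract

A prime implicate of a formula is a clausal consequence that cannot be strengthened to another clausal consequence. Bienvenu extended this notion to the modal logic $\mathcal{K}$ and proved that recognizing prime implicates is PSPACE-complete. Her upper bound splits the problem into three subproblems, each with a procedure of its own. We give a short proof of the same theorem which needs no such decomposition. We show that an implicate which is not prime always admits a strictly stronger implicate of cubic length, although the prime implicates themselves may be exponentially long. Primality can therefore be checked in polynomial space directly from its definition. The only outside result used is the complexity of satisfiability in $\mathcal{K}$. The argument extends to multi-modal $\mathcal{K}$ and to $\mathcal{ALC}$ concepts. We also use it to show that recognition is $\Pi_2^p$-complete under any fixed positive bound on modal depth.

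## 1. Introduction

Prime implicates summarize the consequences of a formula by retaining only the strongest clauses among them. They are a standard tool in knowledge compilation (Darwiche & Marquis, 2002), and their duals, the prime implicants, serve as explanations in abduction (cf. Marquis, 2000). A basic task in both settings is *recognition*: given a formula $\varphi$ and a clause $\lambda$, decide whether $\lambda$ is a prime implicate of $\varphi$.

In propositional logic, a non-tautologous clause can be strengthened only by deleting literals, so it suffices to try each deletion. Modal clauses offer more possibilities. One may strengthen the formula behind a modal operator, or replace a single $\Box$-formula by a disjunction of many stronger ones.

The theory of prime implicates in $\mathcal{K}$ is due to Bienvenu (2007, 2009). She compared several notions of modal clause, selected one called **D4**, and proved that recognition is PSPACE-complete for this notion (Bienvenu, 2009, Corollary 35). Related work has addressed normal forms (Bienvenu, 2008) and generation (Raut, 2015, 2018). We know of no other approach to the recognition theorem.

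The difficulty lies in the upper bound. Bienvenu (2009) first considers an exhaustive search for a stronger implicate. Because prime implicates can be exponentially long (her Theorem 18), she obtains only an EXPSPACE bound in this way. She then normalizes the clause and reduces its primality to that of propositional clauses, $\Box$-formulae, and $\Diamond$-formulae with respect to modified inputs (Theorem 25). Each case receives its own test (Theorems 26–29). Both modal tests run through a disjunctive normal form, and the $\Diamond$-test also searches through sets of subformulae. Finally, the tests are assembled into one algorithm, which is verified in turn (Theorems 32 and 34).

We show that exhaustive search was already enough. To refute the primality of $\lambda$ we need a stronger implicate, but that implicate need not be prime, and it can always be chosen short. We write down such a clause explicitly and verify it by changing the successors of a single world. This one construction replaces the normalization, the decomposition theorem, and the three tests.

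Section 2 fixes notation and records one elementary fact about clauses. Section 3 presents the construction and its consequences, and Section 4 concludes. All proofs are given in full in Appendix A.

## 2. Preliminary Definitions and Notation

We use the standard syntax and Kripke semantics of $\mathcal{K}$ (cf. Blackburn, de Rijke, & Venema, 2001), with operators $\neg,\wedge,\vee,\Box,\Diamond$. The *length* $|\varphi|$ counts occurrences of variables and operators, and the *depth* of $\varphi$ is its greatest nesting of modal operators. Pushing negations inward puts a formula into *negation normal form* (NNF). This preserves equivalence, variables, and depth, and at most doubles the length.

A *point* is a Kripke model with a distinguished world. Consequence is local: $\varphi\models\psi$ means that every point satisfying $\varphi$ satisfies $\psi$. If in addition $\psi\not\models\varphi$, then $\varphi$ is *strictly stronger* than $\psi$. Satisfiability in $\mathcal{K}$ is PSPACE-complete (Ladner, 1977), and hence so are unsatisfiability and entailment.

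Let $v$ be a propositional valuation and $S$ a possibly empty set of points. We form the point $[v,S]$ by taking the disjoint union of the members of $S$ and adding a root with valuation $v$, whose successors are their distinguished worlds. Thus $[v,S]$ satisfies $\Diamond\alpha$ exactly when some member of $S$ satisfies $\alpha$, and $\Box\alpha$ exactly when all members do. Every point satisfies the same formulae as some $[v,S]$, obtained from its own valuation and successors.

The following notions are those of definition **D4** of Bienvenu (2009).

**Definition 1.** A *literal* is a formula $a$, $\neg a$, $\Box\alpha$, or $\Diamond\alpha$, where $a$ is a variable and $\alpha$ is in NNF. A *clause* is a non-empty disjunction of literals. An *implicate* of $\varphi$ is a clause entailed by $\varphi$. It is *prime* if no implicate of $\varphi$ is strictly stronger.

We name the parts of a clause $\lambda$ as follows:

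- $\Gamma$ is the set of its propositional disjuncts.
- $\psi$ is the disjunction of the formulae $\alpha$ such that $\Diamond\alpha$ is a disjunct. If there are none, $\psi$ is $a\wedge\neg a$ for a variable $a$ of $\lambda$.
- $\Box\chi_1,\dots,\Box\chi_m$, with $m\ge0$, are its remaining disjuncts.

We then have
$$\lambda\;\equiv\;\bigvee\Gamma\;\vee\;\Diamond\psi\;\vee\;\Box\chi_1\vee\dots\vee\Box\chi_m .$$

The next fact is a special case of Theorem 3 of Bienvenu (2009). We give a direct proof in the appendix.

**Lemma 2.** *Let $\lambda$ be a non-tautologous clause, and let $l$ be a literal with $l\models\lambda$.*

1. *If $l$ is propositional, then $l\in\Gamma$.*
2. *If $l=\Diamond\alpha$, then $\alpha\models\psi$.*
3. *If $l=\Box\alpha$, then $\alpha\models\chi_i\vee\psi$ for some $i$.*

## 3. Recognizing Prime Implicates

Throughout this section, $\varphi$ is a formula, $\lambda$ is a clause, and $n=|\varphi|+|\lambda|$. For the lower bound we keep Bienvenu's one-line reduction from unsatisfiability.

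**Theorem 3.** *It is PSPACE-hard to decide whether $\lambda$ is a prime implicate of $\varphi$.*

### 3.1 Short Counterexamples to Primality

The upper bound rests on the following result.

**Theorem 4.** *There is an absolute constant $c$ such that, whenever $\lambda$ is a non-prime implicate of $\varphi$, some implicate of $\varphi$ is strictly stronger than $\lambda$, has length at most $cn^3$, and uses only variables of $\varphi$ and $\lambda$.*

The case of a tautologous $\lambda$ is easy, so we describe the construction for non-tautologous $\lambda$. It uses two familiar devices from proofs of the finite model property, namely types and the selection of witnesses (cf. Blackburn et al., 2001, Section 2.3).

Let $\Sigma$ consist of the subformulae of $\varphi$ and $\lambda$ and their negations, so that $|\Sigma|\le 2n$. For a point $s$ and a set of points $S$, put
$$tp(s)=\{\sigma\in\Sigma \mid s\models\sigma\},\qquad tp(S)=\bigcup_{s\in S}tp(s),\qquad \tau_s=\bigwedge tp(s).$$
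The formula $\tau_s$ decides every subformula, so a point $s'$ satisfies it exactly when $tp(s')=tp(s)$.

For a subformula $\sigma$, the point $[v,S]$ satisfies $\Diamond\sigma$ exactly when $\sigma\in tp(S)$, and $\Box\sigma$ exactly when $\neg\sigma\notin tp(S)$. Since $\varphi$ and $\lambda$ are Boolean combinations of such formulae and variables, we obtain:
$$\text{if } tp(S)=tp(S'), \text{ then } [v,S] \text{ and } [v,S'] \text{ agree on } \varphi \text{ and on } \lambda. \tag{1}$$

Now let $\mu$ be an implicate of $\varphi$, of any length, which is strictly stronger than $\lambda$. Choose a point $[u,R]$ that satisfies $\lambda$ and falsifies $\mu$. By picking one witness for each formula in $tp(R)$, we get a subset $R_0\subseteq R$ with
$$tp(R_0)=tp(R)\qquad\text{and}\qquad |R_0|\le 2n .$$
Our short clause $\lambda^*$ is the NNF of
$$\bigvee_{l\in\Gamma,\ u\not\models l} l\;\;\vee\;\;\Diamond\Big(\psi\wedge\bigwedge_{r\in R_0}\neg\tau_r\Big)\;\;\vee\;\;\bigvee_{i=1}^{m}\ \bigvee_{\sigma\in tp(R)}\Box\big((\chi_i\vee\psi)\wedge\neg\sigma\big), \tag{2}$$
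where empty conjunctions and disjunctions are omitted.

Informally, $\lambda^*$ strengthens each part of $\lambda$ so that it fails at $[u,R_0]$. It remains an implicate because any point falsifying $\lambda^*$ can be turned into one falsifying $\mu$ without affecting $\varphi$. To do so, we exchange the successors that satisfy $\psi$ for suitable members of $R$.

Two features of this construction have precedents in Bienvenu (2009). Replacing $\chi_i$ by $\chi_i\vee\psi$ is part of her normalization, and her Lemma 28.1 extracts a small set of subformulae from a failed entailment between $\Diamond$-formulae.

**Example 5.** Let $r$ be a point without successors at which $a$ is true and $b$ is false. In both cases below we may take $R=R_0=\{r\}$.

- Let $\varphi=\Diamond a\wedge\Box b$, $\lambda=\Diamond a$, and $\mu=\Diamond(a\wedge b)$. Then $\tau_r\equiv a\wedge\neg b\wedge\neg\Diamond a\wedge\Box b$, so $\lambda^*\equiv\Diamond(a\wedge(b\vee\Diamond a\vee\Diamond\neg b))$.
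- Let $\varphi=\mu=\Box(a\wedge b)$ and $\lambda=\Box a$. Then $tp(R)=\{a,\neg b,\neg(a\wedge b),\Box a,\Box(a\wedge b)\}$, and removing redundant disjuncts gives $\lambda^*\equiv\Box(a\wedge b)\vee\Box(a\wedge\Diamond(\neg a\vee\neg b))$.

In neither case is $\lambda^*$ prime, but in both it shows that $\lambda$ is not.

### 3.2 The Recognition Algorithm

By Theorem 4, we can apply Definition 1 directly and inspect only short clauses. Figure 1 gives the resulting procedure.

> **Function SearchPI**$(\lambda,\varphi)$
>
> *Input:* a clause $\lambda$ and a formula $\varphi$, of total length $n$
>
> *Output:* **yes** or **no**
>
> (1) Answer **no** unless $\varphi\models\lambda$.
>
> (2) For each clause $\mu$ of length at most $cn^3$ over the variables of the input, answer **no** if $\varphi\models\mu$, $\mu\models\lambda$, and $\lambda\not\models\mu$.
>
> (3) Answer **yes**.

Figure 1: Recognition by exhaustive search.

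**Theorem 6.** **SearchPI** *decides in polynomial space whether $\lambda$ is a prime implicate of $\varphi$.*

Together with Theorem 3, this gives Bienvenu's theorem.

**Corollary 7.** *The problem of recognizing prime implicates in $\mathcal{K}$ is PSPACE-complete.*

The same holds for prime implicants, which are the weakest conjunctions of literals entailing a formula. Indeed, negation followed by conversion to NNF exchanges such conjunctions with clauses and reverses entailment.

### 3.3 Multiple Modalities and Bounded Depth

In multi-modal $\mathcal{K}$, literals may begin with any of the operators $\Box_j,\Diamond_j$. This logic is a notational variant of the concept language of $\mathcal{ALC}$ (Schild, 1991). Applying our construction to each modality separately recovers Bienvenu's result in this setting too.

**Theorem 8.** *Corollary 7 also holds for multi-modal $\mathcal{K}$, and hence for $\mathcal{ALC}$ concepts.*

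Theorem 4 gives a better bound when entailment is easier. The following application is not needed for the preceding results.

**Theorem 9.** *For each fixed $d\ge1$, recognizing prime implicates in $\mathcal{K}$ is $\Pi_2^p$-complete when $\varphi$ and $\lambda$ have depth at most $d$.*

## 4. Conclusion and Future Work

We have shown that if a modal implicate can be strengthened at all, then it can be strengthened to an implicate of cubic length. The PSPACE upper bound for recognition follows by enumerating short clauses. Our aim has been a simple proof, and we make no claim that this enumeration would run faster than Bienvenu's algorithm.

Two questions remain. We have not tried to optimize the exponent in Theorem 4, and it would be interesting to know whether linear length suffices. Also, our proof relies on the freedom to place any set of points below a new root. Logics with reflexive or transitive frames restrict this freedom, so finding short counterexamples there would require a further argument.

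## Appendix A. Proofs

**Lemma 2** *Let $\lambda$ be a non-tautologous clause, and let $l$ be a literal with $l\models\lambda$.*

1. *If $l$ is propositional, then $l\in\Gamma$.*
2. *If $l=\Diamond\alpha$, then $\alpha\models\psi$.*
3. *If $l=\Box\alpha$, then $\alpha\models\chi_i\vee\psi$ for some $i$.*

*Proof.* Take a point $[v,S]$ falsifying $\lambda$. If the stated conclusion fails, we can modify this point as follows.

1. Set the variable of $l$ in $v$ so that $l$ is true. As $l\notin\Gamma$, all members of $\Gamma$ stay false.
2. Add to $S$ a point satisfying $\alpha\wedge\neg\psi$.
3. Replace $S$ by $\{s_1,\dots,s_m\}$, where $s_i\models\alpha\wedge\neg\chi_i\wedge\neg\psi$. This set is empty if $m=0$.

In each case the new point satisfies $l$ and falsifies $\lambda$, contradicting $l\models\lambda$. ∎

**Theorem 3** *It is PSPACE-hard to decide whether $\lambda$ is a prime implicate of $\varphi$.*

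*Proof.* The clause $\Diamond(a\wedge\neg a)$ is unsatisfiable, so no clause is strictly stronger. It is therefore a prime implicate of $\varphi$ exactly when $\varphi$ is unsatisfiable. ∎

**Theorem 4** *There is an absolute constant $c$ such that, whenever $\lambda$ is a non-prime implicate of $\varphi$, some implicate of $\varphi$ is strictly stronger than $\lambda$, has length at most $cn^3$, and uses only variables of $\varphi$ and $\lambda$.*

*Proof.* Suppose first that $\lambda$ is a tautology. Then $\varphi$ is not, since it entails a strictly stronger clause. In the NNF of $\varphi$, distribute $\vee$ over $\wedge$ outside the modal operators. This yields an equivalent conjunction of clauses, each of length at most $2|\varphi|$. One of them is not a tautology, and it is the required implicate.

Now suppose that $\lambda$ is not a tautology. As in Section 3.1, we have $\varphi\models\mu\models\lambda$, a point $[u,R]\models\lambda\wedge\neg\mu$, and a set $R_0\subseteq R$ of at most $2n$ points with $tp(R_0)=tp(R)$. We check that the clause $\lambda^*$ given by (2) has the required properties.

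*The clause $\lambda^*$ is short.* The set $\Sigma$ has at most $2n$ members, each of length at most $n$. So each $\tau_r$ has length $O(n^2)$, and the $\Diamond$-disjunct has length $O(n^3)$. There are at most $n$ propositional disjuncts, and at most $2n^2$ $\Box$-disjuncts, each of length $O(n)$. Hence $|\lambda^*|=O(n^3)$. No new variables occur.

*The clause $\lambda^*$ is strictly stronger than $\lambda$.* Every disjunct of (2) entails $\lambda$. For the $\Box$-disjuncts, this follows from $\Box(\chi_i\vee\psi)\models\Box\chi_i\vee\Diamond\psi$. By (1), the point $[u,R_0]$ satisfies $\lambda$. However, it falsifies all three parts of (2): the listed propositional literals are false under $u$, each $r\in R_0$ satisfies $\tau_r$, and each $\sigma\in tp(R)$ holds at some member of $R_0$.

*The clause $\lambda^*$ is an implicate of $\varphi$.* Let $[v,S]$ falsify $\lambda^*$. We must show that it falsifies $\varphi$. Put
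$$S'=\{s\in S\mid s\not\models\psi\}\;\cup\;\{r\in R\mid tp(r)\subseteq tp(S)\}.$$
Clearly $tp(S')\subseteq tp(S)$. Conversely, let $s\in S$. If $s\not\models\psi$, then $s\in S'$. If $s\models\psi$, then, because the $\Diamond$-disjunct of (2) fails at $[v,S]$, we have $tp(s)=tp(r)$ for some $r\in R_0$, and this $r$ lies in $S'$. Thus $tp(S')=tp(S)$.

By (1) and $\varphi\models\mu$, it now suffices to show that $[v,S']$ falsifies every disjunct $l$ of $\mu$. Each such $l$ is false at $[u,R]$. It also entails $\lambda$, so Lemma 2 applies.

- If $l$ is propositional, then $l\in\Gamma$ and $u\not\models l$. So $l$ is a disjunct of $\lambda^*$, and it is false under $v$.

- If $l=\Diamond\alpha$, then $\alpha\models\psi$, and no member of $R$ satisfies $\alpha$. Every member of $S'$ falsifies $\psi$ or belongs to $R$, so none satisfies $\alpha$.

- If $l=\Box\alpha$, then $\alpha\models\chi_i\vee\psi$ for some $i$. If some $s\in S$ falsifies $\chi_i\vee\psi$, then $s\in S'$ and $s\not\models\alpha$, as needed. Otherwise $\chi_i\vee\psi$ holds throughout $S$. As the $\Box$-disjuncts of (2) fail at $[v,S]$, every $\sigma\in tp(R)$ must then hold at some member of $S$. So $tp(R)\subseteq tp(S)$, which gives $R\subseteq S'$. Since $R$ contains a point falsifying $\alpha$, so does $S'$.

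Hence $[v,S']$ falsifies $\mu$, which completes the proof. ∎

**Theorem 6** **SearchPI** *decides in polynomial space whether $\lambda$ is a prime implicate of $\varphi$.*

*Proof.* A negative answer is correct by Definition 1, and a positive answer is correct by Theorem 4. The candidates in Step 2 can be written with $O(n^3\log n)$ bits and enumerated one after another in the same space. Each entailment test has polynomial size, so it takes polynomial space by Ladner's theorem. ∎

**Corollary 7** *The problem of recognizing prime implicates in $\mathcal{K}$ is PSPACE-complete.*

*Proof.* Combine Theorems 3 and 6. ∎

**Theorem 8** *Corollary 7 also holds for multi-modal $\mathcal{K}$, and hence for $\mathcal{ALC}$ concepts.*

*Proof.* The reduction of Theorem 3 is unchanged. For the upper bound, write points as $[v,(S_j)_j]$, with one set of successors for each modality. A clause now has parts $\psi_j$ and $\chi_{j,i}$ for each $j$. Lemma 2 holds for a literal of modality $j$ with respect to these parts, since its proof need only modify $S_j$. Statement (1) holds when $tp(S_j)=tp(S'_j)$ for all $j$.

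The tautologous case of Theorem 4 is unchanged. In the other case, take a point $[u,(R_j)_j]$ satisfying $\lambda\wedge\neg\mu$, and select witnesses within each $R_j$. Let $\lambda^*$ consist of the propositional part of (2) and one copy of its modal parts for each $j$. Define $S'_j$ from $S_j$, $R_j$, and $\psi_j$ as before. Each modal literal depends on only one set of successors, so the same verification applies.

A modality absent from the input contributes only an unsatisfiable $\Diamond$-disjunct. We omit these disjuncts, except that we always keep modality $1$ so that the clause is non-empty. At most $n+1$ modalities remain, and $|\lambda^*|=O(n^4)$. We can thus search through all clauses of this length over these modalities and the input variables. The entailment tests take polynomial space, because satisfiability of $\mathcal{ALC}$ concepts is in PSPACE (Schmidt-Schauß & Smolka, 1991). ∎

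**Theorem 9** *For each fixed $d\ge1$, recognizing prime implicates in $\mathcal{K}$ is $\Pi_2^p$-complete when $\varphi$ and $\lambda$ have depth at most $d$.*

*Proof.* The clause built for Theorem 4 has depth at most $d+1$, and satisfiability in $\mathcal{K}$ is in NP under any fixed depth bound (Halpern, 1995). So a machine with an NP oracle can accept the negative instances by checking that $\varphi\not\models\lambda$, or by guessing and verifying a short, strictly stronger implicate of depth at most $d+1$. This gives membership in $\Pi_2^p$.

For hardness, we reduce from the $\Pi_2^p$-complete problem of deciding whether $\forall x_1\dots x_k\,\exists\bar y\;\theta(x_1,\dots,x_k,\bar y)$ is true, where $\theta$ is propositional (Stockmeyer, 1976; Wrathall, 1976). Write $\top$ for $x_1\vee\neg x_1$, and put
$$\lambda=\Diamond\top,\qquad \varphi=\Diamond\top\wedge\theta(\Diamond x_1,\dots,\Diamond x_k,\bar y).$$
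Clearly $\varphi\models\lambda$.

Suppose the quantified formula is false. Let $\kappa$ be the conjunction of literals describing an assignment to the $x_i$ under which $\theta$ is unsatisfiable. At any point satisfying $\Diamond\top\wedge\Box\kappa$, each $\Diamond x_i$ has the value that $\kappa$ assigns to $x_i$, so $\varphi$ is false there. Hence $\varphi\models\Diamond\neg\kappa$. The NNF of $\Diamond\neg\kappa$ is a clause strictly stronger than $\lambda$, so $\lambda$ is not prime.

Suppose the quantified formula is true, and let $\mu$ be a clause with $\varphi\models\mu\models\lambda$. By Lemma 2, all disjuncts of $\mu$ are $\Diamond$-formulae, so $\mu\equiv\Diamond\alpha$ for some $\alpha$. For every point $s$, we can choose $v$ so that $[v,\{s\}]\models\varphi$, and this forces $s\models\alpha$. Thus $\alpha$ is a tautology and $\mu\equiv\lambda$, so $\lambda$ is prime. ∎
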